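\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\FT}{\mathcal{F}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{exa}[defn]{Example}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}

\title[Microlocal Hypoellipticity for Tube Structures]
{An Elementary Proof of Smooth and Gevrey Microlocal Hypoellipticity
for a Class of Tube Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of N. Braun Rodrigues on the smooth and
Gevrey-$s$ microlocal hypoellipticity of real-analytic tube structures that
satisfy an openness condition and a uniform \L{}ojasiewicz inequality. We work
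directly with the definition of the wave front set, cutting the test function
into packets and translating each packet along a curve of steepest descent.
No F.B.I. transform is needed. A single estimate gives both regularity
statements, the smooth one for every \L{}ojasiewicz exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\mathbb{R}^m$ and $W\subset\mathbb{R}^n$ be open neighborhoods of
the origin, and let $\phi:W\to\mathbb{R}^m$ be real-analytic, with $\phi(0)=0$.
The components of $Z(x,t)=x+i\phi(t)$ are first integrals of a locally
integrable structure $\mathcal{V}$ of tube type on $V\times W$, spanned by
\[
  \mathrm{L}_j=\frac{\partial}{\partial t_j}
  -i\sum_{k=1}^m\frac{\partial\phi_k}{\partial t_j}(t)\frac{\partial}{\partial x_k}
  =\partial_{t_j}-i\,\partial_j\phi(t)\cdot\partial_x,
  \qquad j=1,\dots,n.
\]
The problem of hypoellipticity is to decide when smooth or Gevrey regularity of
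$\mathrm{L}_1u,\dots,\mathrm{L}_nu$ forces the same regularity of $u$.

For $m=1$ the relevant property is the openness of $Z$. In 1980, H. M. Maire
\cite{maire} showed that it implies hypoellipticity, and in 2013,
J. E. Castellanos, P. D. Cordaro and G. Petronilho \cite{ccp} obtained the Gevrey
counterpart. Results beyond the tube case can be found in \cite{bcp}.

For arbitrary $m$, M. S. Baouendi and F. Treves \cite{bt} showed in 1982 that
the traces of all homogeneous solutions are microlocally analytic at $(0,\xi_0)$
exactly when $\phi\cdot\xi_0$ has no local minimum at the origin. This is not
enough for smooth or Gevrey data. Maire's example
$\phi(t)=(-3t_1,\,t_1^3+t_1^4t_2)$ has that property for every $\xi_0$, yet it is
neither hypoelliptic nor, for $s\geq4$, Gevrey-$s$ hypoelliptic; see
\cite{maire,ccp} and the account in \cite{braun}.

In 2023, N. Braun Rodrigues \cite{braun} gave a sufficient condition, called
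$(\star)$. It asks that the functions $\phi\cdot\xi$, for $\xi$ near $\xi_0$, be
open on a fixed neighborhood of the origin and satisfy there a uniform
\L{}ojasiewicz inequality with exponent $1/2\leq\theta<1$ (see Definition
\ref{def:star}). We give a new proof of his theorem, in the following form.

\begin{thm}\label{thm:main}
Assume $(\star)$ at $\xi_0\in\mathbb{S}^{m-1}$, and let
$u\in\mathcal{D}'(V\times W)$.
\begin{enumerate}
\item If $s>1$ and $(0,0,\xi_0,0)\notin\mathrm{WF}_s(\mathrm{L}_ju)$ for all $j$,
      then $(0,0,\xi_0,0)\notin\mathrm{WF}_s(u)$.
\item If $(0,0,\xi_0,0)\notin\mathrm{WF}(\mathrm{L}_ju)$ for all $j$,
      then $(0,0,\xi_0,0)\notin\mathrm{WF}(u)$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{braun}, where it is also assumed that
$u\in\mathcal{C}^1(W;\mathcal{D}'(V))$ and, in part (2), that $\theta=1/2$.

The proof in \cite{braun} goes through a description of the wave front sets by
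the partial F.B.I. transform of M. S. Baouendi, C. H. Chang and F. Treves
\cite{bct}. That step uses an inversion formula, boundary values of almost
analytic functions on wedges, several contour deformations, and a second F.B.I.
transform attached to an auxiliary structure. We avoid it altogether and
estimate the ordinary Fourier transform of $\psi u$, for a fixed cut-off
function $\psi$. We write $\psi$ as an integral of packets that are thin in $t$,
and translate each packet along a short curve on which $\phi\cdot\xi$ goes down.
The pairing of $u$ with the moving packet is negligible at the end of the curve,
and its derivative is, up to a negligible error, a pairing with the
$\mathrm{L}_ju$. Apart from calculus and basic distribution theory, we need only
the existence of Gevrey cut-off functions.

Several ingredients are borrowed. Integration along curves on which
$\phi\cdot\xi$ is monotone is the classical method for tube structures; see
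Treves \cite{treves}, Maire \cite{maire}, and Derridj and Helffer
\cite[Section 2]{dh}. Part (2) is close to Maire's work, and we claim no priority
for the removal of the restriction on $\theta$. Our curves come from the gradient
argument of \L{}ojasiewicz \cite{loj} and are built as in
\cite[Proposition 4.2]{braun}; we need a weaker statement, which we prove in full.
The Taylor polynomial in Lemma \ref{lem:transport} is the usual almost analytic
extension of finite order (compare \cite[Theorem 3.1.15]{hormander}). That lemma
replaces the formula for the $t$-derivatives of the partial F.B.I. transform, and
the absorption of a lower order exponential loss by the Gevrey decay also occurs
in \cite{braun}. What we add is the translation of thin packets in place of slices
$t=\mathrm{const}$, which lets us use both the hypothesis and the conclusion in
the form in which they are defined.

\section{Preliminaries}

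We write $\eta=(\xi,\tau)$ for the variable dual to $(x,t)$, and
$\eta_0=(\xi_0,0)$. For $v\in\mathcal{E}'(\mathbb{R}^{m+n})$ we set
\[
  \FT[v](\eta)=\big\langle v,e^{-i(x\cdot\xi+t\cdot\tau)}\big\rangle,
  \qquad
  S_\epsilon(v,R)=\sup_{|\eta-R\eta_0|\leq\epsilon R}|\FT[v](\eta)|.
\]
For $s>1$, let $G^s_c$ be the space of compactly supported smooth functions
$\psi$ such that $|\partial^\alpha\psi|\leq C^{|\alpha|+1}\alpha!^s$ for some $C$
and all $\alpha$. The balls $|\eta-R\eta_0|\leq\epsilon R$ sweep out a conic
neighborhood of $\eta_0$, so the standard definitions
(\cite[Section 1.7]{rodino}, \cite[Section 8.1]{hormander}) read as follows.
\begin{itemize}
\item $(0,\eta_0)\notin\mathrm{WF}_s(u)$ if there are $\epsilon,c>0$ and
      $\psi\in G^s_c(V\times W)$, equal to $1$ near the origin, with
      $S_\epsilon(\psi u,R)=O(e^{-cR^{1/s}})$ as $R\to\infty$.
\item $(0,\eta_0)\notin\mathrm{WF}(u)$ if there are $\epsilon>0$ and
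      $\psi\in\mathcal{C}^\infty_c(V\times W)$, equal to $1$ near the origin, with
      $S_\epsilon(\psi u,R)=O(R^{-k})$ for every $k$.
\end{itemize}
For $w\in\mathbb{R}^n$ we write $v^w(x,t)=v(x,t+w)$. Note that
$|\FT[v^w]|=|\FT[v]|$.

Given $\sigma>1$, $t_0\in\mathbb{R}^n$ and $0<\rho\leq1$, we measure smooth
functions on
\[
  Q=\{(x,t):|x|<1,\ |t-t_0|<\rho\}
\]
by the classical Gevrey norm
\[
  \|a\|=\sum_{\alpha\in\mathbb{Z}_+^{m+n}}
  \frac{\rho^{|\alpha|}}{\alpha!^\sigma}\sup_Q|\partial^\alpha a|.
\]
For a vector-valued function we add the norms of the components. By Leibniz's rule,
\begin{equation}\label{eq:algebra}
  \|ab\|\leq\|a\|\,\|b\|,\qquad\text{and hence}\qquad\|e^a\|\leq e^{\|a\|}.
\end{equation}
The letters $C,c,K$ denote positive constants that may change from one occurrence
to the next. They never depend on $R$, $\rho$, $\eta$, $t_0$, $w$, or on orders of
differentiation.

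\section{Wave packets and their translations}

The first lemma bounds the pairing of a distribution with a packet in terms of
$S_{2\epsilon}$.

\begin{lem}\label{lem:packet}
Fix $v\in\mathcal{E}'(\mathbb{R}^{m+n})$, $\sigma>1$ and $\epsilon>0$. Let
$1/R\leq\rho\leq1$ and $\lambda=(\rho R)^{1/\sigma}$. For all
$a\in\mathcal{C}_c^\infty(Q)$, $w\in\mathbb{R}^n$ and
$|\eta-R\eta_0|\leq\epsilon R$,
\begin{align}
  |\FT[av^w](\eta)|&\leq CR^K\|a\|\big(S_{2\epsilon}(v,R)+e^{-c\lambda}\big),
  \label{eq:fine}\\
  |\FT[av^w](\eta)|&\leq CR^K\|a\|.\label{eq:crude}
\end{align}
\end{lem}

\begin{proof}
Integration by parts gives
$|(\rho\zeta)^\alpha\FT[a](\zeta)|\leq C\alpha!^\sigma\|a\|$ for all $\alpha$.
Since $\sup_k y^k/k!\geq e^{y/2}/2$ for $y\geq0$, it follows that
$|\FT[a](\zeta)|\leq C\|a\|e^{-c|\rho\zeta|^{1/\sigma}}$. The convolution formula,
with $\zeta$ replaced by $R\zeta$, now yields
\[
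  |\FT[av^w](\eta)|\leq CR^{m+n}\|a\|
  \int e^{-c\lambda|\zeta|^{1/\sigma}}\,|\FT[v](\eta-R\zeta)|\,\mathrm{d}\zeta.
\]
We have $\lambda\geq1$, and $|\FT[v](\eta-R\zeta)|\leq CR^K(1+|\zeta|)^K$ because
$v$ has compact support. This proves \eqref{eq:crude}. For \eqref{eq:fine}, use
also that $|\FT[v](\eta-R\zeta)|\leq S_{2\epsilon}(v,R)$ when
$|\zeta|\leq\epsilon$, and that
$2\lambda|\zeta|^{1/\sigma}\geq\lambda\epsilon^{1/\sigma}+|\zeta|^{1/\sigma}$ when
$|\zeta|>\epsilon$.
\end{proof}

The second lemma is an identity that moves a packet by a vector $w$.

\begin{lem}\label{lem:transport}
Let $u\in\mathcal{D}'(V\times W)$, $b\in\mathcal{C}_c^\infty(V\times W)$,
$\eta=(\xi,\tau)$ and $N\in\mathbb{Z}_+$. For $w$ such that
$\operatorname{supp}b+(0,w)\subset V\times W$, define functions of $(x,t,w)$ by
\begin{gather*}
  \Delta(t,w)=\phi(t+w)-\phi(t),\qquad
  b_k=\frac{1}{k!}(i\Delta\cdot\partial_x)^kb,\\
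  a=e^{\xi\cdot\Delta}\sum_{k=0}^Nb_k,\qquad
  q_j=ie^{\xi\cdot\Delta}\,\partial_j\phi(t+w)\cdot\partial_xb_N.
\end{gather*}
Then the smooth function $F(w)=\FT[au^w](\eta)$ satisfies $F(0)=\FT[bu](\eta)$ and
\begin{equation}\label{eq:transport}
  \partial_{w_j}F(w)=\FT[a(\mathrm{L}_ju)^w](\eta)-\FT[q_ju^w](\eta).
\end{equation}
\end{lem}

\begin{proof}
At $w=0$ we have $\Delta=0$ and $a=b$. Let
$X_j=\partial_{w_j}-i\,\partial_j\phi(t+w)\cdot\partial_x$, so that
$X_j(u^w)=(\mathrm{L}_ju)^w$. We have $F(w)=\langle u^w,H\rangle$, where
\[
  H=e^{-i\xi\cdot(x+i\Delta)-i\tau\cdot t}\sum_{k=0}^Nb_k.
\]
The coefficients of $X_j$ do not depend on $x$, so an integration by parts in $x$
gives
\[
  \partial_{w_j}F=\langle(\mathrm{L}_ju)^w,H\rangle+\langle u^w,X_jH\rangle.
\]
Now $X_j$ annihilates $t$ and $x+i\Delta$, hence the exponential in $H$. Moreover,
$\partial_{w_j}b_0=0$ and
$\partial_{w_j}b_k=i\,\partial_j\phi(t+w)\cdot\partial_xb_{k-1}$ for $k\geq1$.
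Thus $\sum_{k=0}^NX_jb_k$ telescopes to
$-i\,\partial_j\phi(t+w)\cdot\partial_xb_N$.
\end{proof}

\section{Microlocal hypoellipticity}

The following is \cite[Definition 4.1]{braun}.

\begin{defn}\label{def:star}
Condition $(\star)$ holds at $\xi_0\in\mathbb{S}^{m-1}$ when one can find an open
set $W_0$ with $0\in W_0\subset W$, an open cone $\Gamma$ with
$\xi_0\in\Gamma\subset\mathbb{R}^m\setminus0$, and numbers $C_L>0$ and
$\theta\in[1/2,1)$ with the following property. For each unit vector
$\xi\in\Gamma$, the function $g=\phi\cdot\xi$ is an open map from $W_0$ to
$\mathbb{R}$, and
\begin{equation}\label{eq:LC}
  |g|^\theta\leq C_L|\nabla g|\quad\text{on }W_0.\tag{LC}
\end{equation}
\end{defn}

\begin{prop}\label{prop:curves}
Assume $(\star)$ at $\xi_0$. Let $\xi\in\Gamma$, and let the closed ball
$\{|t-t_0|\leq r\}$ be contained in $W_0$. There is a curve $\gamma$ of length at
most $r$, from $t_0$ to a point $t_1$, such that
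\[
  \xi\cdot(\phi(t)-\phi(t_0))\leq1\quad\text{for }t\in\gamma,
  \qquad
  \xi\cdot(\phi(t_1)-\phi(t_0))\leq-c\,|\xi|\,r^{1/(1-\theta)},
\]
where $c>0$ depends only on $C_L$ and $\theta$.
\end{prop}

\begin{proof}
Put $g=\phi\cdot\xi/|\xi|$ and $h=\operatorname{sgn}(g)|g|^{1-\theta}$. By
\eqref{eq:LC}, the unit vector field $-\nabla g/|\nabla g|$ is smooth on
$W_0\cap\{g\neq0\}$, and $h$ decreases along it at a rate of at least
$c_0=(1-\theta)/C_L$. Follow this field from $t_0$ for time $r/2$.

Since the speed is one, the trajectory can stop early only by converging to a
point $t'$ with $g(t')=0$ (we allow $t'=t_0$). In that case $g(t_0)\geq0$. By
openness, there is a point $t''$ with $g(t'')<0$, so close to $t'$ that the segment
$[t',t'']$ has length at most $r/2$ and $g\leq1/|\xi|$ on it. Insert this segment
and follow the field from $t''$ for the remaining time. From then on
$g\leq g(t'')<0$, so there is no second stop.

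The resulting curve satisfies the first inequality, and
$h(t_0)-h(t_1)\geq c_0r/2$. The second inequality follows, because $h$ is an
increasing function of $g$ and
$|h(t_0)-h(t_1)|\leq2|g(t_0)-g(t_1)|^{1-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v,f_1,\dots,f_n$ be compactly supported distributions that agree with
$u,\mathrm{L}_1u,\dots,\mathrm{L}_nu$ near the origin. Let $0<\epsilon\leq1/2$ be
so small that $\{|\xi-\xi_0|\leq\epsilon\}\subset\Gamma$. Fix $s>1$ and put
\[
  \lambda=R^{1/s},\qquad\nu=\tfrac12(1-\theta)(s-1)>0.
\]
We shall find $\psi\in G^s_c(V\times W)$, equal to $1$ near the origin, such that
for all large $R$,
\begin{equation}\label{eq:key}
  S_\epsilon(\psi u,R)\leq CR^Ke^{C\lambda^{1-\nu}}
  \Big(e^{-c\lambda}+\sum_{j=1}^nS_{2\epsilon}(f_j,R)\Big).
\end{equation}
This implies both parts. In part (1), we can choose the $f_j$ and $\epsilon$ so
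that the sum is $O(e^{-c\lambda})$, and the factor in front is $e^{o(\lambda)}$.
In part (2), we can choose them so that the sum decreases rapidly. We then take
$s=1+2/(1-\theta)$, so that $\nu=1$ and the factor in front is $O(R^K)$.

\smallskip
\noindent\emph{Step 1: the packets.}
We define the Gevrey order $\sigma$ of the norm, the width $\rho$ of the packets,
the length $r$ of the curves and the degree $N$ of the Taylor polynomial by
\[
  \sigma=1+\nu,\qquad\rho=\lambda^\sigma/R,\qquad r=\lambda^{-2\nu},\qquad
  N=\lfloor\lambda\rfloor.
\]
Since $1<\sigma<s$, both $\rho$ and $r$ tend to zero as $R\to\infty$. Moreover,
\begin{equation}\label{eq:scales}
  (\rho R)^{1/\sigma}=\lambda,\qquad
  R\,r^{1/(1-\theta)}=\lambda,\qquad
  R\rho r=\lambda^{1-\nu}.
\end{equation}
Fix $0<\delta<1$ so that $\{|x|\leq\delta,\ |t|\leq4\delta\}$ lies in an open
subset of $V\times W_0$ on which $v=u$ and $f_j=\mathrm{L}_ju$. We take $R$ so large
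that $\rho,r<\delta$. Fix $1<\sigma'<\sigma$ and two functions of class
$G^{\sigma'}_c$: a function $\psi(x,t)$ supported in $\{|x|<\delta,\ |t|<\delta\}$
and equal to $1$ near the origin, and a function $\beta(t)$ supported in
$\{|t|<1\}$ with $\int\beta=1$. Then
\[
  \psi(x,t)=\rho^{-n}\int_{|t_0|\leq2\delta}b(x,t;t_0)\,\mathrm{d}t_0,
  \qquad
  b(x,t;t_0)=\psi(x,t)\,\beta\Big(\frac{t-t_0}{\rho}\Big).
\]
As $\rho^{-n}\leq R^n$, it is enough to bound $|\FT[bu](\eta)|$ by the right-hand
side of \eqref{eq:key}, uniformly for $|t_0|\leq2\delta$ and
$|\eta-R\eta_0|\leq\epsilon R$. Fix such $t_0$ and $\eta=(\xi,\tau)$, and note that
$\xi\in\Gamma$ and $R/2\leq|\xi|\leq2R$.

For $|w|\leq r$, let $\Delta$, $b_k$, $a$, $q_j$ and $F$ be as in Lemma
\ref{lem:transport}. The functions $a$ and $q_j$ belong to
$\mathcal{C}_c^\infty(Q)$, and near their supports $u^w=v^w$ and
$(\mathrm{L}_ju)^w=f_j^w$.

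\smallskip
\noindent\emph{Step 2: the norms of $a$ and $q_j$.}
By analyticity, $|\partial^\alpha\nabla\phi|\leq C^{|\alpha|+1}\alpha!$ for
$|t|\leq4\delta$. Hence $|\partial_t^\alpha\Delta|\leq rC^{|\alpha|+1}\alpha!$ on
$Q$, and in particular $|\Delta-\Delta(t_0,w)|\leq C\rho r$ there. Summing geometric
series, we get for large $R$
\[
  \|\partial_j\phi(\cdot+w)\|\leq C,\qquad
  \|\Delta\|\leq Cr,\qquad
  \|\Delta-\Delta(t_0,w)\|\leq C\rho r.
\]
By \eqref{eq:algebra} and \eqref{eq:scales}, the last bound gives
\[
  \|e^{\xi\cdot\Delta}\|\leq
  E(w):=\exp\big(\xi\cdot\Delta(t_0,w)+C\lambda^{1-\nu}\big).
\]

Since $\sigma'<\sigma$, the derivatives $\partial^\alpha\psi$ and
$\partial^\alpha\beta$ are bounded by $C\,2^{-(\sigma+1)|\alpha|}\alpha!^\sigma$.
Using $(\alpha+\mu)!\leq2^{|\alpha+\mu|}\alpha!\,\mu!$, we obtain, for every
multi-index $\mu$,
\[
  \|\partial_x^\mu b\|\leq
  \|\partial_x^\mu\psi\|\,\big\|\beta\big((\cdot-t_0)/\rho\big)\big\|
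  \leq C\mu!^\sigma.
\]
For $0\leq k\leq N$ we have $k!\leq\lambda^k$, and therefore, for large $R$,
\[
  \|b_k\|+\|\partial_xb_k\|
  \leq C(Cr)^k\frac{(k+1)!^\sigma}{k!}
  \leq C(Cr\lambda^\nu)^k=C(C\lambda^{-\nu})^k\leq Ce^{-k}.
\]
Another application of \eqref{eq:algebra} gives
\begin{equation}\label{eq:amplitudes}
  \|a\|\leq CE(w),\qquad\|q_j\|\leq CE(w)\,e^{-\lambda}.
\end{equation}

\smallskip
\noindent\emph{Step 3: the descent.}
Let $\gamma$ be the curve given by Proposition \ref{prop:curves}, and let $w$ run
along $\gamma-t_0$, from $0$ to $w_1=t_1-t_0$. Then $\xi\cdot\Delta(t_0,w)\leq1$. In
\eqref{eq:transport} we estimate the first term by \eqref{eq:fine} and the second by
\eqref{eq:crude}. With \eqref{eq:amplitudes}, this gives
\[
  |\nabla F(w)|\leq CR^Ke^{C\lambda^{1-\nu}}
  \Big(e^{-c\lambda}+\sum_{j=1}^nS_{2\epsilon}(f_j,R)\Big),
  \qquad w\in\gamma-t_0.
\]
At the endpoint, Proposition \ref{prop:curves} and \eqref{eq:scales} give
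$\xi\cdot\Delta(t_0,w_1)\leq-c\lambda$. By \eqref{eq:crude} and
\eqref{eq:amplitudes},
\[
  |F(w_1)|\leq CR^Ke^{C\lambda^{1-\nu}}e^{-c\lambda}.
\]
Finally, the length of $\gamma$ is at most $r<1$, so
\[
  |\FT[bu](\eta)|=|F(0)|\leq|F(w_1)|+\sup_{\gamma-t_0}|\nabla F|.
\]
This is the bound required in Step 1, and \eqref{eq:key} follows.
\end{proof}

\begin{cor}\label{cor:local}
Suppose that $(\star)$ holds at every point of $\mathbb{S}^{m-1}$. Then, at the
origin, $\mathcal{V}$ is hypoelliptic and Gevrey-$s$ hypoelliptic for every $s>1$.
\end{cor}

\begin{proof}
Let all the $\mathrm{L}_ju$ be smooth near the origin. Theorem \ref{thm:main}
removes the points $(0,0,\xi,0)$ from $\mathrm{WF}(u)$. A point $(0,0,\xi,\tau)$
with $\tau_j\neq0$ is noncharacteristic for $\mathrm{L}_j$, and is removed by the
inclusion
$\mathrm{WF}(u)\subset\mathrm{WF}(\mathrm{L}_ju)\cup\operatorname{Char}\mathrm{L}_j$
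\cite[Theorem 8.3.1]{hormander}. So $u$ is smooth near the origin. Since the
coefficients are analytic, the same inclusion holds for $\mathrm{WF}_s$
\cite[Theorem 8.6.1]{hormander}, and the Gevrey case follows in the same way.
\end{proof}

\begin{rem}
There is a reason for giving the packets a positive width in $t$. Regularity in
the single direction $(\xi_0,0)$ does not by itself control a transform taken in
$x$ alone. For $m=n=1$, the function $f=|x+t|$ is microlocally analytic at
$(0,0,1,0)$, whereas $(0,1)\in\mathrm{WF}(f(\cdot,0))$. With $\phi=0$, this shows
that the implication $1\Rightarrow2$ in \cite[Theorems 1.2 and 1.3]{braun} needs a
further hypothesis. The proof above does not use those statements.
\end{rem}

\begin{exa}
Let $m=n=2$, $z=t_1+it_2$ and
$\phi(t)=(\operatorname{Re}z^k,\operatorname{Im}z^k)$, with $k\geq3$. For $|\xi|=1$
the function $g=\phi\cdot\xi$ is harmonic and nonconstant, hence open. Also
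$|\nabla g|=k|z|^{k-1}$ and $|g|\leq|z|^k$, with equality along some rays. So
$(\star)$ holds at every $\xi_0$ with $\theta=1-1/k>1/2$, and with no smaller
exponent. By Corollary \ref{cor:local}, the structure is hypoelliptic at the origin.
\end{exa}

\end{document}
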